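# Harmonic functions with decaying gradient: a short proof of Gournay's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gournay proved that harmonic functions with gradient in $c_0$ are constant on finitely generated cyclic extensions of groups with infinite FC-centre, and that harmonic functions with gradient in $\ell^p$ are constant on finitely generated metabelian groups. We prove the first statement by the maximum principle and the second by Hölder's inequality and the Milnor–Wolf theorem. The second argument extends to all finitely generated virtually soluble groups, which answers a question of Gournay.

## 1. Introduction

Throughout, $G$ is a finitely generated group and $\mu$ is a symmetric probability measure whose support $S$ is finite and generates $G$. A function $f:G\to\mathbb R$ is *harmonic* if $f(g)=\sum_s\mu(s)f(gs)$ for all $g$. Uniform $\mu$ gives the harmonic functions on an arbitrary Cayley graph of $G$. Put
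$$D_xf(g)=f(gx)-f(g).$$
We write $\nabla f\in c_0$ if $D_sf\in c_0(G)$ for all $s\in S$, and define $\nabla f\in\ell^p$ likewise. The *FC-centre* $\mathrm{FC}(H)$ of a group $H$ is the subgroup of elements whose conjugacy class in $H$ is finite.

**Theorem 1** (Gournay [5, Theorem 1.1]). *Let $f$ be a harmonic function on $G$.*

*(a) Suppose that $G$ has a normal subgroup $H$ with $G/H$ cyclic and $\mathrm{FC}(H)$ infinite. If $\nabla f\in c_0$, then $f$ is constant.*

*(b) Suppose that $G$ is metabelian and $1\le p<\infty$. If $\nabla f\in\ell^p$, then $f$ is constant.*

### Previous work

The only earlier proof of Theorem 1 that I know is the one in [5].

For (a), that proof builds transport plans between stopped random walks and bounds them by a gambler's ruin estimate. It then iterates the walk induced on $H$. Finally it spreads constancy from a subgroup to its almost-malnormal hull.

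For (b), it uses a theorem of Groves to find an abelian-by-cyclic subgroup of exponential growth, and applies (a) to that subgroup. Returning to $G$ takes three further results:

- isoperimetric inequalities for groups of exponential growth;
- the correspondence between harmonic functions and reduced $\ell^p$-cohomology [3];
- a theorem passing the vanishing of this cohomology to almost-malnormal hulls [4, Theorem 5.12].

Special cases have shorter proofs. The case $H=G$ of (a) is due to Gournay and Jolissaint [7, Lemma 2.7]. For *bounded* $f$, part (a) also follows from the recent recurrence argument of [6].

### What is new

Sections 2–4 give a complete proof of Theorem 1 that uses no random walks, transport, isoperimetry, cohomology or malnormal hulls.

- For (a), we apply the maximum principle to $f(cg)-f(g)$, where $c\in\mathrm{FC}(H)$. Translating on the *left* keeps this function harmonic for the original measure.
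- For (b), we average $f$ over the intersections of balls with $[G,G]$. These averaging operators commute, so one application of Hölder's inequality shows that the averages converge to a constant.

The only theorem quoted is the classical Milnor–Wolf theorem. For metabelian groups it is weaker than the result of Groves used in [5].

Sections 5 and 6 are complements and are not needed for Theorem 1. Section 5 replaces Milnor–Wolf by a short algebraic lemma and obtains a stronger result.

**Theorem 2.** *Suppose that $G$ is virtually soluble, or that it has an infinite normal subgroup with finite commutator subgroup. Then every harmonic function with gradient in $\ell^p$, $1\le p<\infty$, is constant.*

The soluble case was asked in [4, Question 6.2] and recalled after [5, Corollary 3.16]. It was known for various classes of soluble groups [1, 4, 5], and to my knowledge it is new in general. Section 6 gives a short proof of the other theorem stated in the introduction of [5].

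The ingredients are classical. Puls [10, Proposition 4.3] applied the maximum principle to differences along a central element. The barrier in Section 3 is the usual Phragmén–Lindelöf device. The use of ball averages in Section 4 is in the spirit of Coulhon and Saloff-Coste [2].

## 2. Three observations

Let $|x|$ be the word length with respect to $S$, and let $B_n=\{x:|x|\le n\}$.

**(T) Telescoping.** The function $D_xf$ is a sum of $|x|$ right translates of functions $D_sf$ with $s\in S$. So if $\nabla f\in c_0$, then $D_xf\in c_0(G)$ for every $x$. If $\nabla f\in\ell^p$, then $\|D_xf\|_p\le K|x|$, where $K=\max_{s\in S}\|D_sf\|_p$.

**(M) Maximum principle.** If a function attains its maximum at $g$ and has the mean value property at $g$, then it attains its maximum at every neighbour $gs$. So a harmonic function that attains its maximum is constant. In particular, on an infinite group, a harmonic function belonging to $c_0$ is zero.

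**(I) Invariance.** If $\nabla f\in c_0$ and $f(c\,\cdot)=f$ for infinitely many $c\in G$, then $f$ is constant. Indeed, $D_sf(g)=D_sf(cg)$ for all these $c$, and the right side tends to $0$ as $c\to\infty$.

## 3. Proof of Theorem 1(a)

If $G/H$ is finite, then $\mathrm{FC}(H)\subset\mathrm{FC}(G)$, and we replace $H$ by $G$. So in all cases $H$ is the kernel of a homomorphism $\pi:G\to\mathbb Z$ that is onto or zero.

Fix $c\in\mathrm{FC}(H)$ and consider the harmonic function
$$u(g)=f(cg)-f(g).$$
By (I), it suffices to show that $u=0$.

**Step 1: $u$ tends to $0$ at infinity on each coset $Hx$.** We have $u(g)=D_{g^{-1}cg}f(g)$. As $g$ ranges over $Hx$, the element $g^{-1}cg$ takes only finitely many values. Now apply (T).

**Step 2: if $\pi$ is onto, then $m_n:=\sup_{\pi(g)=n}|u(g)|$ is $o(|n|)$.** Each $m_n$ is finite by Step 1. Choose $t$ with $\pi(t)=1$. Since $u(gt)-u(g)=D_tf(cg)-D_tf(g)$ and $\pi(cg)=\pi(g)$, we get
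$$|m_{n+1}-m_n|\le 2\sup_{\pi(g)=n}|D_tf(g)|\longrightarrow0\qquad(|n|\to\infty).$$

**Step 3: $u=0$.** Let $L=\max_{s\in S}|\pi(s)|$ and $\Sigma=\{g:|\pi(g)|\le L\}$. The set $\Sigma$ is a finite union of cosets of $H$.

Suppose that $u(g_0)>0$. For small $\varepsilon>0$, the function $v=u-\varepsilon|\pi|$ is positive at $g_0$. By Steps 1 and 2, the set $\{v\ge v(g_0)\}$ is finite, so $v$ attains its maximum. Choose a maximiser $g$ with $|\pi(g)|$ least.

We claim that $g\in\Sigma$. Otherwise $\pi$ has the same sign at $g$ and at all its neighbours. Since $\mu$ is symmetric, $\pi$ is harmonic, so $v$ has the mean value property at $g$. By (M), all neighbours of $g$ are maximisers. One of them has smaller $|\pi|$, a contradiction.

Hence $u(g_0)-\varepsilon|\pi(g_0)|\le\sup_\Sigma u$. Let $\varepsilon\to0$ and take the supremum over all such $g_0$. This gives
$$\sup_G u=\sup_\Sigma u>0.$$
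By Step 1 this supremum is attained, so $u$ is a positive constant by (M). That contradicts Step 1, because $H$ is infinite.

Thus $u\le0$. The same argument applied to $-f$ gives $u\ge0$. ∎

## 4. Proof of Theorem 1(b)

**Proposition 3.** *Let $A$ be an abelian normal subgroup of $G$, let $A_n=A\cap B_n$, and let $1\le p<\infty$. Suppose that*
$$\sum_{n\ge1}n\,|A_n|^{-1/p}<\infty.\tag{1}$$
*Then every function $f$ with $\nabla f\in\ell^p$ is the sum of a constant and an element of $c_0(G)$.*

*Proof.* Define the averaging operators
$$M_n\varphi(g)=\frac1{|A_n|}\sum_{a\in A_n}\varphi(ga).$$
Hölder's inequality gives $\|M_n\varphi\|_\infty\le|A_n|^{-1/p}\|\varphi\|_p$. So, by (T),
$$\|M_nD_af\|_\infty\le K|a|\,|A_n|^{-1/p}\qquad(a\in A).\tag{2}$$

Since $A$ is abelian, the operators $M_n$ and $D_a$ ($a\in A$) all commute. In particular,
$$M_{n+1}-M_n=M_n(M_{n+1}-I)-M_{n+1}(M_n-I).$$
The operator $M_k-I$ is the average of the $D_a$ over $a\in A_k$. Hence (2) gives
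$$\|M_{n+1}f-M_nf\|_\infty\le K(2n+1)\,|A_n|^{-1/p}.$$

The functions $M_nf-f$ lie in $c_0(G)$ by (T). By (1), they converge uniformly to some $w\in c_0(G)$. Put $F=f+w=\lim M_nf$. Then $\nabla F\in c_0$, and (2) gives
$$D_aF=\lim_n M_nD_af=0\qquad(a\in A).$$
So $F$ is constant on each coset $gA=Ag$. Since $A$ is infinite by (1), observation (I) shows that $F$ is constant. ∎

Now let $G$ be metabelian, and let $f$ be harmonic with $\nabla f\in\ell^p$. By (M) we may assume that $G$ is infinite. The Milnor–Wolf theorem [9, 11] states that a finitely generated soluble group is either virtually nilpotent or of exponential growth.

Suppose first that $G$ is virtually nilpotent. An infinite finitely generated nilpotent group has infinite centre, so $\mathrm{FC}(G)$ is infinite. Then $f$ is constant by (a) with $H=G$.

Otherwise $G$ has exponential growth. Take $A=[G,G]$. Since $G/A$ is abelian, $B_n$ meets at most $(2n+1)^{|S|}$ cosets of $A$. It meets each of them in at most $|A_{2n}|$ points. Therefore
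$$|A_{2n}|\ge\frac{|B_n|}{(2n+1)^{|S|}}.$$
The right side grows exponentially, so (1) holds. By Proposition 3 and (M), $f$ is constant. ∎

This completes the proof of Theorem 1.

## 5. Complement: soluble groups

The next lemma takes the place of the Milnor–Wolf theorem and needs no hypothesis on $G/A$. It combines the counting arguments of Milnor [9] and Wolf [11] with Burnside's trace argument.

**Lemma 4.** *If $A$ is an infinite abelian normal subgroup of $G$ and $\mathrm{FC}(G)$ is finite, then (1) holds for every $p\in[1,\infty)$.*

*Proof.* It suffices to find $a_1,a_2,\ldots\in A$ with $|a_i|=O(i)$ such that, for every $k$, the $2^k$ products $a_1^{e_1}\cdots a_k^{e_k}$ with $e_i\in\{0,1\}$ are distinct. Indeed, we then have $|A_{Ck^2}|\ge2^k$ for some integer $C$ and all $k$, which implies (1).

Pick $a\in A\setminus\mathrm{FC}(G)$ and put $N_i=\langle xax^{-1}:x\in B_i\rangle$. If $N_i\ne N_{i-1}$ for all $i\ge1$, choose $a_i=x_iax_i^{-1}\notin N_{i-1}$ with $x_i\in B_i$. This sequence has the required properties.

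Otherwise $N_i=N_{i-1}$ for some $i$. This subgroup is then normalised by $S$, so it is normal in $G$. It is finitely generated and abelian, and it is infinite because it contains the conjugacy class of $a$. For suitable $m$, its $m$-th powers form a nontrivial free abelian normal subgroup of $G$.

So we may choose a normal subgroup $\Lambda\cong\mathbb Z^d$ of $G$ inside $A$ with $d\ge1$ least. Let $\Gamma\le\mathrm{GL}_d(\mathbb Z)$ be the image of the conjugation action on $\Lambda$. It is irreducible on $\mathbb Q^d$ by minimality of $d$. It is infinite because $\Lambda\not\subset\mathrm{FC}(G)$.

We claim that some element of $\Gamma$ has a complex eigenvalue of modulus greater than $1$. The $\mathbb Q$-span $R$ of $\Gamma$ is a finite-dimensional algebra with a faithful simple module, so it is simple by Wedderburn's theorem. The set
$$\{x\in R:\operatorname{tr}(xy)=0\text{ for all }y\in R\}$$
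is a two-sided ideal not containing $1$, so it is zero. Fix a basis $\gamma_1,\dots,\gamma_r\in\Gamma$ of $R$. Each $\gamma\in\Gamma$ is then determined by the integers $\operatorname{tr}(\gamma\gamma_j)$. If the claim failed, these integers would lie in $[-d,d]$, and $\Gamma$ would be finite. This proves the claim.

Passing to a power, we find $g\in G$ acting on $\Lambda$ with an eigenvalue $\lambda$ such that $|\lambda|\ge2$. So there is a nonzero homomorphism $\phi:\Lambda\to(\mathbb C,+)$ with $\phi(gbg^{-1})=\lambda\phi(b)$ for all $b\in\Lambda$. Choose $b$ with $\phi(b)\ne0$ and put $a_i=g^ibg^{-i}$. The products are distinct because $\phi(a_i)=\lambda^i\phi(b)$ and $|\lambda|^k>\sum_{1\le i<k}|\lambda|^i$. ∎

*Proof of Theorem 2.* We may assume that $G$ is infinite. If $G$ is virtually soluble, take a soluble normal subgroup of finite index, and let $A$ be the last infinite term of its derived series. So in both cases $G$ has an infinite normal subgroup $A$ with $[A,A]$ finite.

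Let $f$ be harmonic with $\nabla f\in\ell^p$. For $c\in\mathrm{FC}(G)$, Step 1 of Section 3 with $H=G$ shows that $f(c\,\cdot)-f\in c_0(G)$. Hence, by (M),
$$f(c\,\cdot)=f\qquad\text{for all }c\in\mathrm{FC}(G).\tag{3}$$

The finite normal subgroup $[A,A]$ lies in $\mathrm{FC}(G)$. So $f$ descends to $G/[A,A]$, where it is harmonic for the image of $\mu$ and has gradient in $\ell^p$. We may therefore assume that $A$ is abelian.

If $\mathrm{FC}(G)$ is infinite, then $f$ is constant by (3) and (I). Otherwise $f$ is constant by Lemma 4, Proposition 3 and (M). ∎

**Remark.** Let $1<p<\infty$ and $\psi(t)=\operatorname{sgn}(t)|t|^{p-1}$. A function $f$ is *$p$-harmonic* if $\sum_s\mu(s)\psi(D_sf)=0$. Suppose that a difference $f_1-f_2$ of two such functions attains its maximum at $g$. Then $D_sf_1(g)\le D_sf_2(g)$ for all $s\in S$, and equality holds because $\psi$ is strictly increasing. So (M) holds for such differences.

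The proof of Theorem 2 applies (M) only to the difference between $f$ and a left translate of $f$ or a constant. It therefore works unchanged for $p$-harmonic functions. Every class in the first reduced $\ell^p$-cohomology is represented by a $p$-harmonic function with gradient in $\ell^p$ [8, §3]. Hence this cohomology vanishes for all the groups in Theorem 2 and all $1<p<\infty$.

## 6. Complement: Gournay's second theorem

The following is [5, Theorem 1.2], in its precise form [5, Theorem 3.14]. The hypothesis that $Z$ is infinite appears only in the latter. It is necessary, as one sees by taking $H=G$ to be a nonabelian free group.

**Theorem 5** (Gournay). *Let $H\le G$ be infinite, and let $Z$ be the subgroup of elements of $G$ with finitely many $H$-conjugates. Suppose that $Z$ is infinite and $G=\langle H,Z\rangle$. Then $G$ has a Cayley graph on which every harmonic $f$ with $\nabla f\in c_0$ is constant.*

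*Proof.* Choose a finite generating set $S=T\sqcup U$, with $T$ and $U$ symmetric, such that $U\subset H$ and $T\subset Z$ is invariant under conjugation by $H$. Then $N=\langle T\rangle$ is normal in $G$. If $N$ is finite, then $H$ has finite index, so $Z\subset\mathrm{FC}(G)$ and Theorem 1(a) applies.

Suppose that $N$ is infinite. As in [5], we use an operator that commutes with the Laplacian. The operator $\Delta_T=\sum_{t\in T}D_t$ commutes with $D_h$ for every $h\in H$, and hence with the Laplacian $\Delta_T+\sum_{h\in U}D_h$. So $\Delta_Tf$ is harmonic and lies in $c_0(G)$. By (M), $\Delta_Tf=0$.

The centraliser $C$ of $N$ is normal in $G$. It is infinite, because it contains a finite-index subgroup of $H$. For $c\in C$ we have $D_cf\in c_0(G)$ and $\Delta_TD_cf=D_c\Delta_Tf=0$. Applying (M) on each coset $gN$ gives $D_cf=0$. So $f$ is constant on each coset $gC=Cg$, and (I) finishes the proof. ∎

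This covers a direct product of two infinite groups, with generators taken from the factors. The separate assertion [5, Corollary 3.12] about arbitrary generating sets of a direct product is not part of either theorem, and is not treated here.
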